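# Non-analytic Nonlinear Dynamics on the Plane, the Darboux System and the WDVV Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deformations of point sources in the nonlinear $\bar\partial$-equation $S_{\bar z}=W(S_z)$ are studied for nonlinearities that need not be analytic or vanish near the sources. All smooth uniformly elliptic $W$ are covered, and so is the $p$-Laplace equation. It is proved that the deformations obey a hierarchy of Hamilton–Jacobi equations governed by the Darboux system. For variational $W$ the associated $\tau$-function solves the generalized WDVV equations. For nonlinearities that depend on position, analyticity is shown to be necessary, as well as sufficient, for the usual dispersionless hierarchies to hold.

## 1 Introduction

Whitham hierarchies, diagonal systems of hydrodynamic type and the WDVV equations are closely related [1]–[4]. Their standard solutions are built from holomorphic functions and differentials on Riemann surfaces.

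Konopelchenko and Martínez Alonso [5] connected this theory with nonlinear problems on the plane,
$$S_{\bar z}=W(z,\bar z,S_z)+h(z,\bar z).\tag{1.1}$$
They showed that variations of point sources $h$ obey the Hamilton–Jacobi (H-J) equations of the genus zero Whitham hierarchy, provided $W$ is analytic in $S_z$ and vanishes near the sources. Generating equations, an action formula for the $\tau$-function and the Hirota form of the hierarchy are given in [6]–[8]. Analyticity is a severe restriction. It fails, for instance, for every power law medium other than the linear one.

In the present paper we show that integrability survives without either hypothesis when the medium is homogeneous, $W=W(S_z)$. The deformations obey H-J equations whose Riemann invariants are the critical values of the gradient. The equations common to all $W$ are the Darboux system and a system of associativity equations (Theorem 1). For variational problems there is a $\tau$-function satisfying the generalized WDVV equations (Theorem 2). In particular, $N$ vortex-sources of the $p$-Laplace equation give a solution of these equations in $4N-4$ real variables, namely their positions and strengths. We also complete the result of [5] by its converse: for uniformly elliptic $W$ depending measurably on $z$, the equations of [5] hold exactly when $W$ is analytic along the solution (Theorem 3).

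For $W=0$, Theorems 1 and 2 reduce to known results on Hurwitz spaces [1], [2], [9]. Recent holomorphic extensions are in [10]. The closest real constructions are those of Dzhamay [11] and Shramchenko [12]. Shramchenko also uses branch points and their conjugates as coordinates. In [12] they are coupled through the Bergman kernel, which vanishes in genus zero. Here they are coupled in genus zero, through an arbitrary function of two real variables. We claim no hierarchy for nonlinearities that are both non-analytic and position-dependent.

## 2 General problem, point sources and the hodograph method

We consider the equation
$$S_{\bar z}=W(\xi),\qquad \xi=S_z,\qquad z\neq z_1,\dots,z_N.\tag{2.1}$$
The function $W$ is continuous, $W(0)=0$, and for $\xi\ne0$ it is smooth as a function of two real variables. It belongs to one of two classes.

**(A)** $|W_\xi|+|W_{\bar\xi}|\le k<1$.

**(B)** $S=u+iv$, where $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$, $1<p<\infty$, and $v$ is the stream function. With $\nabla u=\rho(\cos\phi,\sin\phi)$ this means
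$$\xi=\tfrac12(\rho+\rho^{p-1})e^{-i\phi},\qquad W=\tfrac12(\rho-\rho^{p-1})e^{i\phi}.$$

In case (B) put $d_1=(1+\rho^{p-2})^{-1}$ and $d_2=(1+(p-1)\rho^{p-2})^{-1}$. Then $W_{\bar\xi}=d_1+d_2-1$ and $|W_\xi|=|d_1-d_2|$. Hence both classes satisfy
$$|W_{\bar\xi}|<1,\qquad |W_\xi|\le k\,(1-|W_{\bar\xi}|)\tag{2.2}$$
for some $0<k<1$. In case (B) one may take any such $k\geq|1-2/p|$.

We call $W$ *variational* if $W_{\bar\xi}$ is real. Equivalently, $W=\Phi_\xi$ with $\Phi$ real and $\Phi(0)=0$. The Lagrangian is then $\operatorname{Re}(S_zS_{\bar z})-\Phi(S_z)$. Analytic nonlinearities and those of class (B) are variational.

We use three properties of $W^{1,2}_{\rm loc}$ solutions of the real-linear Beltrami equation
$$f_{\bar w}=\mu_1f_w+\mu_2\overline{f_w},\qquad |\mu_1|+|\mu_2|\le k<1.\tag{2.3}$$

1. Solutions are quasiregular, that is, holomorphic functions of a quasiconformal coordinate. So zeros and poles have orders, and the argument principle, Liouville's theorem and the usual theorems on isolated singularities hold. Quasiregular maps with a common $k$ that are bounded in $L^2_{\rm loc}$ are locally equicontinuous.
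2. There is a homeomorphic solution on the sphere with its pole at any given point. Where the coefficients are smooth, solutions are smooth and homeomorphic solutions have positive Jacobian.
3. Given a solution $f_0$ in a punctured neighbourhood of a point, there is a solution $f$ on the rest of the sphere with $f-f_0$ bounded near that point. It is unique up to a constant.

For the first two see [13, Ch. 5, 6, 15] and [14]. For the third, place the point at infinity and put $f=\chi f_0+f_1$, with $\chi$ a real cut-off function. Then $f_1$ must solve (2.3) with an added compactly supported $L^2$ term. The Beurling transform $\Pi:f_{\bar w}\mapsto f_w$ is an isometry of $L^2$, so a Neumann series gives $f_1$ with finite Dirichlet integral. It is bounded and unique up to a constant by property 1.

By a *solution with point sources* we mean a form $dS=\xi\,dz+W(\xi)\,d\bar z$, closed outside the $z_\alpha$, in which $\xi$ is a rational function of a quasiconformal coordinate on the sphere. We require that $\xi$ have poles of orders $m_\alpha\ge1$ at the $z_\alpha$, no other poles, and a simple zero at infinity. Away from the sources, quasiregularity of the gradient is automatic [14], [15]. The complex strengths of the sources are
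$$t_\alpha=\frac1{2\pi i}\oint_{z_\alpha}dS .$$
For $W=0$ these solutions are the backgrounds of [5],
$$S_0=\sum_{\alpha=1}^N\Big(t_\alpha\ln(z-z_\alpha)+\sum_{j=1}^{m_\alpha-1}\frac{t_{j\alpha}}{(z-z_\alpha)^j}\Big),\tag{2.4}$$
with nonzero leading coefficients and $\sum t_\alpha\ne0$.

We now apply the classical hodograph method [16]. For a function $\zeta$ on a cover of the $\xi$-plane put
$$\omega_\zeta=\zeta\,d\xi+\bar\zeta\,dW .$$
Since $\omega_z=d(z\xi+\bar zW)-dS$, equation (2.1) says that $\omega_z$ is closed. To simplify this linear condition, define $\eta,\nu,b$ by
$$\nu=W_{\bar\xi}\bar\eta-W_\xi,\qquad b=W_{\bar\xi}-W_\xi\eta,\qquad \eta=\bar\nu b .\tag{2.5}$$
The last relation is a quadratic equation for $\eta$. For $|\eta|\le k$, (2.2) gives $|\nu|\le k$ and $|b|<1$. By Rouché's theorem there is exactly one root in $|\eta|<k$, and it is smooth for $\xi\neq0$.

Let $\kappa(\xi)$ be a quasiconformal map fixing $0$ and $\infty$, with $\kappa_{\bar\xi}=\eta\kappa_\xi$. Then $\xi_{\bar\kappa}=-\eta\overline{\xi_\kappa}$, $W_\kappa=-\nu\xi_\kappa$ and $W_{\bar\kappa}=b\overline{\xi_\kappa}$. Therefore
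$$\omega_\zeta=\varpi+b\bar\varpi,\qquad \varpi=(\zeta-\nu\bar\zeta)\,\xi_\kappa\,d\kappa .\tag{2.6}$$
Moreover $d\omega_\zeta=(E-b\bar E)\,d\bar\kappa\wedge d\kappa$, where $E=\xi_\kappa(\zeta_{\bar\kappa}-\nu\overline{\zeta_\kappa})$. As $|b|<1$, the form is closed exactly when $E=0$.

By property 1, $\kappa(\xi(z))=R(w)$ with $R$ rational and $w(z)$ quasiconformal, $w(\infty)=\infty$. Thus solutions with point sources are the same as pairs consisting of a rational function $R$, with a simple zero at infinity, and a homeomorphic solution $\zeta=z(w)$, fixing infinity, of
$$\zeta_{\bar w}=\nu(R(w))\,\overline{\zeta_w}.\tag{2.7}$$
The sources are the images of the poles $P_1,\dots,P_N$ of $R$.

We deform the sources while keeping the field at infinity fixed. Choose a one-source solution $z_*(\kappa)$, which exists by property 2. By property 3, each $R$ determines a unique solution of (2.7) such that
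$$z-z_*(R(w))\ \text{ is bounded near } w=\infty,\qquad z(P_1)=0 .\tag{2.8}$$
It has a single simple pole, so it is a homeomorphism.

**Remark 2.1** Property 3, applied on the $\kappa$-sphere, shows that every solution with point sources satisfies (2.8) for some $z_*$, after a translation. So these families contain all such solutions, with no smallness assumption.

## 3 One point source. Times

Let $P$ be a pole of $R$ of order $m$. A neighbourhood of $P$ is an $m$-fold cover of a region $|\xi|>r$, with coordinate $\sigma=\xi^{-1/m}$.

Let $\mathcal G$ be the real vector space of germs of continuous solutions $\zeta$ of (2.7) at $P$. We write $f=\int\omega_\zeta$ and call $\oint\omega_\zeta$ the period of $\zeta$. Let $\mathcal G^0$ be the subspace on which $f$ is single-valued and bounded.

**Lemma 1.**

1. *A nonzero element of $\mathcal G^0$ vanishes at $P$ to order at least $m+1$.*
2. *For $\zeta,\zeta'\in\mathcal G^0$, one has $\oint f'\,df\to0$ along some sequence of circles shrinking to $P$.*
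3. *Modulo $\mathcal G^0$, the germs with $\zeta(P)=0$ and zero period form a space of dimension at most $2m-2$.*

*Proof in case (A).* We have $f_\xi=\zeta+\bar\zeta W_\xi$ and $f_{\bar\xi}=\bar\zeta W_{\bar\xi}$. Eliminating $\zeta$ gives an equation of type (2.3) for $f$, because $|W_{\bar\xi}|\le k(1-|W_\xi|)$.

Let $\zeta\not\equiv0$ have zero period and vanish to order $j\ge0$. Since $f=O(|\sigma|^{-m})$ and quasiconformal maps are locally bi-Hölder, $f$ has no essential singularity. So $f=\text{const}+\chi^d$, with $d\ne0$ and $\chi$ a quasiconformal coordinate vanishing at $P$.

The map $\chi$ sends small circles to regular Jordan curves. By the theorem of turning tangents, $f_\sigma=d\,\chi^{d-1}\chi_\sigma$ has winding number $d-1$. On the other hand, $f_\sigma=-m\sigma^{-m-1}f_\xi$ has winding number $j-m-1$. Hence $d=j-m$.

If $f$ is bounded, then $d\ge1$, which is statement 1. In that case $f$ has finite Dirichlet integral. So $\oint(|df|+|df'|)\to0$ along a sequence of circles, which gives statement 2.

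If $\zeta(P)=0$, the pole of $f$ has order at most $m-1$. Extend the coefficients of the equation for $f$ by zero to the $\sigma$-sphere. By property 3 there is a global solution $\hat f$, vanishing at a chosen point, with $\hat f-f$ bounded. If $\hat f$ vanishes at $m-1$ further points, it is zero and $f$ is bounded. This gives statement 3.

*Proof in case (B).* We separate variables, as in [17]. For $f=g+i\tilde g$ one finds
$$\zeta=e^{i\phi}\Big(g_\rho+\frac{i}{\rho}g_\phi\Big),\qquad d\tilde g=(p-1)\rho^{p-3}g_\phi\,d\rho-\rho^{p-1}g_\rho\,d\phi .$$
Let the period vanish. Then the mean of $g$ over $\phi$ is constant. Closedness of $d\tilde g$ shows that the other Fourier modes are $\rho^\beta e^{i\ell\phi}$, where $0\neq\ell\in\mathbb Z/m$ and
$$\beta(\beta+p-2)=(p-1)\ell^2 .$$
The roots satisfy $\beta_-<\min(0,2-p)$ and $\beta_+>0$. Also $\beta_+<1$ exactly when $|\ell|<1$.

If $\zeta(P)=0$, then $g=o(\rho)$, so the growing modes contain at most $2m-2$ real parameters. If these modes are absent, $dg$ and $d\tilde g$ decay exponentially in the coordinates $(\ln\rho,\phi)$. Hence $\mathcal G^0$ consists of the germs with zero period and no growing modes, and statements 2 and 3 follow. The first nonzero decaying mode dominates the series and gives $\zeta$ the winding number $m(1+|\ell|)\ge m+1$. ∎

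We define the *times* of the source to be real linear coordinates of the class of $z$ in the finite-dimensional space $\mathcal G/\mathcal G^0$. They are continuous under uniform convergence near $P$. Indeed, $\mathcal G^0$ is closed under such convergence, by the maximum principle in case (A) and by continuity of Fourier coefficients in case (B).

**Remark 3.1** For $m=1$ the class is determined by the position $z_\alpha$ and the strength $t_\alpha$, so these are the times. If $W$ vanishes for large $|\xi|$, the times are the real and imaginary parts of the coefficients of $1,\xi^{-1/m},\dots,\xi^{-1}$ in $z(\xi)$. These depend only on the singular part of $S$ at the source.

## 4 Multi-point sources. Darboux system and Hamilton–Jacobi hierarchy

Apart from its poles, $R$ has
$$n=\sum_\alpha(m_\alpha+1)-2$$
critical points $Q_1,\dots,Q_n$. We assume $n\ge1$. We call $R$ *generic* if these points are simple and the critical values $\lambda_l=R(Q_l)$ are nonzero. Near a generic cover the $\lambda_l$ are coordinates on the space of covers.

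The solution (2.8) depends smoothly on them. To see this, represent nearby covers by the maps $R+\sum_l\epsilon_l\chi_l$, where $\chi_l$ is a cut-off function equal to $1$ near $Q_l$. The pulled-back hodograph equation has the form (2.3). Its coefficients change only in small discs about the $Q_l$, where they are smooth in $(w,\epsilon)$. The Neumann series in property 3 is therefore smooth in $\epsilon$. By elliptic regularity, $z=x+iy$ is a smooth function of $(s,\lambda)$ near $Q_l$, where $s=\sqrt{\kappa-\lambda_l}$.

Put $\lambda_{n+l}=\bar\lambda_l$ and $\bar l=n+l$. For $i=1,\dots,2n$, let $\partial_i=\partial/\partial\lambda_i$, taken at fixed $\kappa$. All real derivatives of $z$ with respect to $\lambda$ solve (2.7) outside the $Q_l$. They are bounded at $w=\infty$ and vanish at $P_1$. As in [5], we obtain equations by cancelling singularities and applying Liouville's theorem.

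The hodograph equation is equivalent to $y_\kappa=\theta x_\kappa$, where $\theta=-i(1-\bar\nu)/(1+\bar\nu)$ is not real. Since $y_{\kappa\bar\kappa}$ is real,
$$x_{\kappa\bar\kappa}=a\,x_\kappa+\bar a\,x_{\bar\kappa},\qquad a=\frac{\theta_{\bar\kappa}}{\bar\theta-\theta}.\tag{4.1}$$
Let $h_l=x_s(Q_l)$. It is nonzero, since otherwise $dz$ would vanish at $Q_l$, contrary to property 2. Near $\lambda_l$ choose $\psi$ with $\psi_{\bar\kappa}=a$, and set
$$H_l=h_l\,e^{-\psi(\lambda_l)},\qquad H_{\bar l}=\overline{H_l}.$$

Let $D_i$ denote derivatives at fixed $s$. Near $Q_l$,
$$\partial_l=D_l-\frac1{2s}\partial_s,\qquad \partial_{\bar l}=D_{\bar l}-\frac1{2\bar s}\partial_{\bar s},\qquad \partial_j=D_j\quad(j\ne l,\bar l).\tag{4.2}$$
Hence
$$\partial_lx=-\frac{h_l}{2s}+O(1),\qquad \partial_j\partial_lx=-\frac{\partial_jh_l}{2s}+O(1)\quad(j\ne l,\bar l).$$
For the conjugate pair, (4.1) gives
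$$\begin{aligned}\partial_{\bar l}\partial_lx&=D_{\bar l}D_lx-\frac{D_{\bar l}x_s}{2s}-\frac{D_lx_{\bar s}}{2\bar s}+x_{\kappa\bar\kappa}\\&=-\frac{\partial_{\bar l}h_l-a(\lambda_l)h_l}{2s}+\text{c.c.}+O(1).\end{aligned}$$

Let $\mathbf r=(x,y)$ and $i\ne j$. These expansions show that the first component of
$$\partial_i\partial_j\mathbf r-(\partial_j\ln H_i)\,\partial_i\mathbf r-(\partial_i\ln H_j)\,\partial_j\mathbf r$$
is bounded near every $Q_l$. The real and imaginary parts of this vector each define a solution of (2.7) with bounded real part. By property 1 their singularities are removable, so they are constant. They vanish at $P_1$, and therefore
$$\partial_i\partial_j\mathbf r=(\partial_j\ln H_i)\,\partial_i\mathbf r+(\partial_i\ln H_j)\,\partial_j\mathbf r,\qquad i\ne j.\tag{4.3}$$

The functions $\partial_ix$ are linearly independent, since their singular parts are. Take three distinct indices $i,j,q$ and compare the coefficients of $\partial_qx$ in $\partial_q(\partial_i\partial_jx)=\partial_i(\partial_q\partial_jx)$. This gives
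$$\partial_i\partial_jH_q=(\partial_j\ln H_i)\,\partial_iH_q+(\partial_i\ln H_j)\,\partial_jH_q ,\tag{4.4}$$
which is the Darboux system of conjugate nets [18].

We next show that the times are coordinates. For a real variation $\delta$, (4.2) gives
$$\delta z=\frac{c_l}{s}+\nu(\lambda_l)\frac{\bar c_l}{\bar s}+O(1),\qquad c_l=-\tfrac12z_s(Q_l)\,\delta\lambda_l.\tag{4.5}$$
So $\delta z$ has at most $n$ poles, all simple. If all the times are stationary, Lemma 1 gives $\delta z$ at least $n+2$ zeros. Then $\delta z\equiv0$ and $\delta\lambda=0$.

The form $\omega_{\delta z}$ is bounded in the coordinate $s$ near $Q_l$, and it is $O(|d\xi|)$ near the zeros of $R$. By Stokes' theorem its periods at the sources sum to zero. Thus variations of the times lie in the subspace
$$\mathcal T\subset\bigoplus_\alpha\mathcal G_\alpha/\mathcal G^0_\alpha$$
on which $\zeta(P_1)=0$ and the total period vanishes. By Lemma 1,
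$$\dim\mathcal T\le\sum_\alpha(2m_\alpha-2)+4(N-1)=2n .$$
So the injective map $\delta\lambda\mapsto\mathcal T$ is an isomorphism. Linear coordinates $T_1,\dots,T_{2n}$ on $\mathcal T$ therefore give local coordinates on the family. If all $m_\alpha=1$, they are the real and imaginary parts of $z_2,\dots,z_N,t_2,\dots,t_N$, with $z_1$ and $\sum t_\alpha$ fixed.

Let $\zeta_A=\partial z/\partial T_A$ at fixed $\kappa$. By the same count of zeros, $\zeta_A$ is the only solution of the linear equation (2.7) that has singularities of the form (4.5) and whose times are the $A$-th basis vector of $\mathcal T$.

Write $S=z\xi+\bar zW-\int\omega_z$ and differentiate at fixed $z$. The terms containing the variation of $\xi$ cancel, and one gets
$$\frac{\partial S}{\partial T_A}=\Omega_A(S_z;\lambda),\qquad \Omega_A(\xi;\lambda)=-\int^{\xi}\omega_{\zeta_A}.\tag{4.6}$$
These are the H-J equations. The Hamiltonians are functions on the cover, and their constants of integration reflect the gauge freedom $S\to S+g(T)$.

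Choose the basis so that all $\partial\lambda_i/\partial T_1\ne0$. By (4.5),
$$\frac{\partial\lambda_i}{\partial T_A}=v^i_A(\lambda)\frac{\partial\lambda_i}{\partial T_1},\qquad v_A^l=\overline{v_A^{\bar l}}=\frac{c_l(\zeta_A)}{c_l(\zeta_1)} .\tag{4.7}$$
This has the form of the Whitham equations in [1], [19].

The times are continuous linear functionals of $\mathbf r$, so they satisfy (4.3). Write $\partial_j\partial_qT_A=\sum_i\Gamma^i_{jq}\partial_iT_A$. Then $\Gamma^i_{jq}=0$ for distinct $i,j,q$. Differentiating the inverse Jacobian matrix $\lambda^i_A=\partial\lambda_i/\partial T_A$ gives
$$\partial_j\lambda^i_A=-\Gamma^i_{ji}\lambda^i_A-\Gamma^i_{jj}\lambda^j_A,\qquad j\ne i.$$
Therefore
$$\partial_jv^i_A=a_{ij}\,(v^j_A-v^i_A),\qquad a_{ij}=-\Gamma^i_{jj}\lambda^j_1/\lambda^i_1,\qquad j\neq i.\tag{4.8}$$
These are Tsarev's relations for commuting flows [3]. Their compatibility conditions are linear and homogeneous in $v$, and the vectors $v_A$ span $\mathbb C^{2n}$. So these conditions hold identically, which is the semi-Hamiltonian property.

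Finally, let $Y$ be any continuous real-linear functional of the restriction of $z$ to a fixed compact part of the cover that avoids the $Q_l$ and $w=\infty$. An example is a coordinate of a point where $S_z$ takes a prescribed non-critical value. Both $Y$ and the $T_A$ satisfy (4.3). So for $i\ne j$,
$$\sum_{A,B}\frac{\partial^2Y}{\partial T_A\partial T_B}\,\partial_iT_A\,\partial_jT_B=\partial_i\partial_jY-\sum_A\frac{\partial Y}{\partial T_A}\,\partial_i\partial_jT_A=0 .\tag{4.9}$$
Thus the Hessians $Y''$ with respect to the times are all diagonal in the basis $\partial_i$. For any three such functionals it follows that
$$X''\operatorname{adj}(Y'')\,Z''=Z''\operatorname{adj}(Y'')\,X'',\tag{4.10}$$
where $\operatorname{adj}$ denotes the adjugate matrix. We have proved the following.

**Theorem 1.** *Let $W$ be of class (A) or (B). Near any generic cover, the times are coordinates on the family (2.8) of solutions with point sources. The deformations obey the H-J equations (4.6), and the critical values obey the commuting semi-Hamiltonian equations (4.7). Equations (4.3), (4.4) and (4.10) hold, and their form does not depend on $W$.*

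**Remark 4.1** In [5] the dispersionless limits of (4.3) and (4.4) arise as equations in the times. Here the systems themselves arise, with no limit taken, as equations in the Riemann invariants.

## 5 Variational problems. The $\tau$-function and the WDVV equations

Let $W$ be variational. Relations (2.5) give $b(1-|\nu|^2)=W_{\bar\xi}(1-|\eta|^2)$, so $b$ is real. By (2.6), the form $\omega_\zeta\wedge\omega_{\zeta'}$ is then real. Hence $\operatorname{Im}(f'\,df)$ is closed for any two solutions of (2.7).

Fix a generic cover, with solution $z^0$. Choose a smooth Jordan domain $\mathcal D$ that contains all the $P_\alpha$ and whose closure contains no $Q_l$ and no zero of $R$. It is unchanged by small variations of $\lambda$.

Let $\mathcal E$ be the space of solutions of (2.7) near $\overline{\mathcal D}$ with $\zeta(P_1)=0$ and $\oint_{\partial\mathcal D}\omega_\zeta=0$. It contains $z-z^0$ and its derivatives. It carries the antisymmetric form
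$$\langle\zeta,\zeta'\rangle=\frac1{2\pi}\operatorname{Im}\oint_{\partial\mathcal D}f'\,df .$$

This form vanishes on two subspaces. The first is $\mathcal E^0$, the subspace on which all the times vanish. Here one applies Stokes' theorem in $\mathcal D$ and statement 2 of Lemma 1. The second is the span of the $\zeta_A$, at any nearby $\lambda$. Here one applies Stokes' theorem outside $\mathcal D$, noting that $\oint|\omega_{\zeta_A}|\to0$ around the $Q_l$ and around the zeros of $R$.

Let $\zeta_A^0$ be $\zeta_A$ at the base point, and put $Y_A(\zeta)=\langle\zeta_A^0,\zeta\rangle$. Since $\mathcal E=\mathcal E^0\oplus\operatorname{span}\{\zeta^0_A\}$,
$$\langle\zeta,\zeta'\rangle=\sum_A\big(T_A(\zeta)Y_A(\zeta')-T_A(\zeta')Y_A(\zeta)\big).\tag{5.1}$$
So $\langle\zeta_A,\zeta_B\rangle=0$ means that $Y_A(\zeta_B)=Y_B(\zeta_A)$. Hence there is a real function $F=\ln\tau$ with
$$\frac{\partial F}{\partial T_A}=Y_A(z-z^0).\tag{5.2}$$

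By (4.9), the Hessian of each $\partial F/\partial T_A$ is diagonal in the basis $\partial_i$. By symmetry, the cubic form $d^3F$ of third derivatives in the times is a linear combination of the cubes $(d\lambda_i)^3$.

To find the coefficients, let $\delta$ be the real derivative that moves only $\lambda_l$, with constant velocity $\epsilon\in\mathbb C$. From (5.1) and (5.2),
$$d^3F(\delta,\delta,\delta)=\langle\delta z,\delta^2z\rangle .$$
Put $\gamma_l=(1-|\nu|^2)\,\xi_\kappa z_s$ and $b_l=b$, both evaluated at $Q_l$. Let $f$ and $f'$ correspond to $\delta z$ and $\delta^2z$, with $f(Q_l)=0$. Formulae (2.6) and (4.2) give
$$f=-\epsilon\gamma_ls-b_l\,\overline{\epsilon\gamma_ls}+O(|s|^2),$$
$$df'=-\frac{\epsilon^2\gamma_l}{2s^2}\,ds-b_l\frac{\bar\epsilon^2\bar\gamma_l}{2\bar s^2}\,d\bar s+O(|s|^{-1})|ds| .$$
Move the contour from $\partial\mathcal D$ to a small positively oriented circle about $Q_l$. No other point contributes, so
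$$\langle\delta z,\delta^2z\rangle=\frac1{2\pi}\operatorname{Im}\oint_{Q_l}f\,df'=\tfrac12(1-b_l^2)\operatorname{Re}(\gamma_l^2\epsilon^3).$$
Thus
$$\frac{\partial^3F}{\partial T_A\partial T_B\partial T_C}=\frac12\operatorname{Re}\sum_{l=1}^n(1-b_l^2)\,\gamma_l^2\,\lambda^l_A\lambda^l_B\lambda^l_C .\tag{5.3}$$

None of the coefficients $(1-b_l^2)\gamma_l^2$ vanishes. Let $\mathbf F_A$ be the Hessian of $\partial F/\partial T_A$. All the $\mathbf F_A$ are diagonal in the basis $\partial_i$, and $\mathbf F_1$ is invertible because all $\lambda^l_1\ne0$. This proves our second result.

**Theorem 2.** *Let $W$ be variational of class (A), or of class (B). Near any generic cover the function (5.2) satisfies the residue formula (5.3), which determines it up to a quadratic polynomial. It solves the generalized WDVV equations*
$$\mathbf F_A\mathbf F_1^{-1}\mathbf F_B=\mathbf F_B\mathbf F_1^{-1}\mathbf F_A,\qquad A,B=1,\dots,2n .\tag{5.4}$$

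**Remark 5.1** The passage from a residue formula to (5.4) is the standard one [1], [4]. "Generalized" means, as in [4], that neither a constant metric nor quasi-homogeneity is asserted. For $W=0$ and $\kappa=\xi$, formula (5.3) becomes the known expression $\operatorname{Re}\sum_l(d\lambda_l)^3/\xi_{zz}(Q_l)$.

**Remark 5.2** For $m_\alpha=1$, consider a displacement $c$ of the source $z_\alpha$, $\alpha\ge2$. On $\mathcal E^0$ the corresponding functional $Y$ equals
$$-\frac1{2\pi}\operatorname{Im}\oint_{P_\alpha}(c\xi+\bar cW)\,\omega_\zeta .$$
Functionals that agree on $\mathcal E^0$ differ by a linear function of the times. Integrating by parts, one finds, up to such affine terms,
$$\delta F=\frac1{2\pi}\operatorname{Im}\Big\{c\oint_{z_\alpha}\Big[\tfrac12(\xi^2-\bar W^2)\,dz+(\xi W-\Phi)\,d\bar z\Big]\Big\}.$$
This is the flux of the stress tensor. For $W=0$ it is the Blasius integral. So $F$ is, up to quadratic terms, a potential for the forces acting on the sources.

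## 6 Separated sources. The two-point example

Let $W$ be of class (A) and vanish near $\xi=0$ and near $\xi=\infty$. This is the homogeneous analogue of the separation condition of [5]. In this case every background (2.4) can be dressed, however strong the sources are.

Indeed, put $S=S_0+\widetilde S$ and $q=\widetilde S_{\bar z}$. Equation (2.1) becomes $q=W(S_{0z}+\Pi q)$. The right-hand side is a contraction of $L^2(\mathbb C)$. So there is a solution $\widetilde S$ with finite Dirichlet integral, unique up to a constant.

As $r\to0$, the quasiregular maps $r^{m_\alpha}\xi(z_\alpha+rz)$ converge in $L^2(1<|z|<4)$ to a nonzero multiple of $z^{-m_\alpha}$. As $r\to\infty$, the maps $r\xi(rz)$ converge to $z^{-1}\sum t_\alpha$. By property 1 both limits are locally uniform. Hence $W(\xi)=0$ near the sources and near infinity, and $\widetilde S$ is holomorphic there. So $S$ is a solution with point sources. Conversely, every solution with point sources has this form.

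Now let $W$ be variational, let all $m_\alpha=1$, and take $\widetilde S(\infty)=0$. Near a source write
$$S=t_\alpha\ln(z-z_\alpha)+s_{0\alpha}+s_{1\alpha}(z-z_\alpha)+\cdots .$$
Then
$$\int\omega_z=z_\alpha\xi+t_\alpha\ln\xi-U_\alpha-\frac{V_\alpha}{\xi}+\cdots,$$
where $U_\alpha=t_\alpha\ln t_\alpha-t_\alpha+s_{0\alpha}$ and $V_\alpha=t_\alpha s_{1\alpha}$. For $\zeta'\in\mathcal E^0$, taking residues gives
$$\langle\delta z,\zeta'\rangle=\operatorname{Re}\sum_\alpha\big(U_\alpha(\zeta')\,\delta t_\alpha+V_\alpha(\zeta')\,\delta z_\alpha\big).$$
Hence $dF=\operatorname{Re}\sum(U_\alpha dt_\alpha+V_\alpha dz_\alpha)$, up to a form with affine coefficients. It follows that, up to a quadratic polynomial,
$$\begin{aligned}F={}&\operatorname{Re}\Big[\sum_{\alpha<\beta}t_\alpha t_\beta\ln(z_\alpha-z_\beta)+\frac12\sum_\alpha t_\alpha^2\ln t_\alpha\Big]\\&+\frac1{2\pi}\iint_{\mathbb C}\Big[\operatorname{Re}(\widetilde S_z\widetilde S_{\bar z})-\Phi(S_z)\Big]dx\,dy .\end{aligned}\tag{6.1}$$
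To check this, note that the integral is stationary with respect to $\widetilde S$. By the Cauchy–Pompeiu formula, the variation of the second line is therefore
$$-\frac1\pi\operatorname{Re}\iint W\,\delta S_{0z}\,dx\,dy=\operatorname{Re}\sum_\alpha\big[\widetilde S(z_\alpha)\,\delta t_\alpha+t_\alpha\widetilde S_z(z_\alpha)\,\delta z_\alpha\big].$$
The first line supplies the remaining terms. Thus the regularized action (6.1) solves (5.4). It is a real counterpart of the action formula of [7].

For $N=2$ the function $R$ has degree two and distinct zeros, so it is always generic. Hence (6.1), with $z_1=0$ and $t_1+t_2\neq0$ fixed, solves the four-dimensional generalized WDVV equations on the whole domain $z_2\ne0$, $t_1t_2\ne0$.

**Remark 6.1** In general these solutions are not real parts of holomorphic functions of $(z_2,t_2)$, even modulo quadratic terms. Take $\Phi=\epsilon\Phi_1$, where $\Phi_1\ge0$ is nonzero and has compact support in $\mathbb C\setminus\{0\}$. Then $\|\widetilde S_z\|_{L^2}=O(\epsilon)$. So the second line of (6.1) equals $\epsilon F^{(1)}+O(\epsilon^2)$ locally uniformly, where
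$$F^{(1)}=-\frac1{2\pi}\iint\Phi_1\Big(\frac{t_1}z+\frac{t_2}{z-z_2}\Big)dx\,dy .$$
This function is bounded in $z_2$. Its limits as $z_2\to0$ and $z_2\to\infty$ are $C|t_1+t_2|^2$ and $C(|t_1|^2+|t_2|^2)$, with $C\ne0$. A bounded function with constant Laplacian on $\mathbb C\setminus\{0\}$ is constant. So if $\operatorname{Re}(t_1\bar t_2)\ne0$, then $F_{z_2\bar z_2}$ is not constant for small $\epsilon\neq0$.

## 7 Position-dependent nonlinearities

We finally determine when the equations of [5] hold. Let $W(z,\xi)$ be measurable in $z$ and of class $C^1$ in $(\xi,\bar\xi)$, with $|W_\xi|+|W_{\bar\xi}|\le k<1$ and $W(z,0)$ bounded. Let it vanish for $z$ outside a compact set $G_0$ that contains no source. Let $S_0$ be any finite sum (2.4), now with arbitrary coefficients.

Choose $r>2$ with $k\|\Pi\|_{L^r}<1$. Then $q=W(z,S_{0z}+\Pi q)$ is solved by contraction in $L^r(G_0)$. This gives $S=S_0+\widetilde S$ with $\widetilde S$ bounded, for all values of the coefficients. We use the gauge $\widetilde S(z_1)=0$.

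For a variation $\delta S_0=\varphi$, let $f[\varphi]$ be the solution of the linearized equation for which $f[\varphi]-\varphi$ is bounded and vanishes at $z_1$. The linearized equation is (2.3) with $\mu_1=W_\xi(z,S_z)$ and $\mu_2=W_{\bar\xi}(z,S_z)$. By dominated convergence, $S+\epsilon f[\varphi]$ solves the nonlinear equation up to $o(\epsilon)$ in $L^r$, for real $\epsilon$. By the contraction estimate, $f[\varphi]$ is the derivative of $S$ in the direction $\varphi$.

**Theorem 3.** *For given values of the coefficients the following are equivalent.*

1. *$W_{\bar\xi}(z,S_z)=0$ almost everywhere.*
2. *$S$ has complex derivatives with respect to all $t_\alpha$ and $t_{j\alpha}$, and they obey the H-J equations of [5]. That is, the functions $e^{-S_{t_\alpha}}$ are Möbius functions of one another, and $S_{t_{j\alpha}}$ is a polynomial of degree $j$ in $e^{-S_{t_\alpha}}$, with coefficients independent of $z$.*
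3. *$\partial\widetilde S/\partial\bar t_{j1}=0$ near $z_1$, for all $j\ge1$.*

*Proof.* The implication $1\Rightarrow2$ is the argument of [5]. If $\mu_2=0$, the linearized equation is complex-linear. The function $e^{-S_{t_\alpha}}$ is then a solution with one simple pole, hence a homeomorphism. Every solution with only poles as singularities is a rational function of it. The implication $2\Rightarrow3$ is clear.

For $3\Rightarrow1$ we use exponentially growing solutions and their lack of zeros, an idea due to Astala and Päivärinta [20]. By a Möbius map send $z_1$ to infinity and $G_0$ into $|z|\le1/2$. Let $L^2=\mathcal H_+\oplus\mathcal H_-$ be the Hardy splitting on the unit circle, with the constants in $\mathcal H_+$ and with projections $\pi_\pm$.

The solution $f[\varphi]$ is defined in the unit disc for every $\varphi\in\mathcal H_+$. The map $K\varphi=f[\varphi]-\varphi$ is a compact real-linear operator from $\mathcal H_+$ to $\mathcal H_-$. By statement 3 it is complex-linear on polynomials, and hence on $\mathcal H_+$.

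Suppose that $g=e^{\sigma z}(c+m)$, with $\sigma,c\in\mathbb C$ and $m\in\mathcal H_-$, satisfies
$$\pi_-g=K\pi_+g .\tag{7.1}$$
Then $f[\pi_+g]$ inside the disc and $g$ outside it form one solution on $\mathbb C$. By the argument principle, its number of zeros is the winding number of $c+m$ on a large circle. So it has no zeros if $c\ne0$, and $m=0$ if $c=0$.

The operator $m\mapsto\pi_-(e^{\sigma z}m)$ is invertible, with inverse $m\mapsto\pi_-(e^{-\sigma z}m)$. By the Fredholm alternative, (7.1) with $c=1$ has a unique solution $g_\sigma$, and it is entire in $\sigma$. Put $\varphi_\sigma=\pi_+g_\sigma$. Since $K$ is complex-linear, $cg_\sigma$ also satisfies (7.1). So $f[c\varphi_\sigma]$ has no zeros for any $c\neq0$.

Fix $z$ in the disc and write $f[\varphi](z)=L_1\varphi+\overline{L_2\varphi}$, with $L_1,L_2$ continuous and complex-linear. The absence of zeros means that $|L_1\varphi_\sigma|\ne|L_2\varphi_\sigma|$ for all $\sigma$. At $\sigma=0$ we have $\varphi_0=1$, $L_1\varphi_0=1$ and $L_2\varphi_0=0$. So $L_2\varphi_\sigma/L_1\varphi_\sigma$ is an entire function of $\sigma$, bounded by one and vanishing at the origin. It is therefore zero.

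Consequently $f=f[\varphi_1]$ and $if$ both solve the linearized equation, so $\mu_2\overline{f_z}=0$. A nonconstant quasiregular map has $f_z\ne0$ almost everywhere. Hence $\mu_2=0$. ∎

**Remark 7.1** Complex differentiability of the field near a single source thus forces all the H-J equations of [5], on the whole plane. Those equations cannot be extended to non-analytic nonlinearities. In homogeneous media, Theorems 1 and 2 provide the equations that replace them.

## References

[1] I. M. Krichever, The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories, *Commun. Pure Appl. Math.* **47**: 437–475 (1994).

[2] B. A. Dubrovin, Geometry of 2D topological field theories, *Lecture Notes in Math.* **1620**: 120–348 (1996).

[3] S. P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, *Math. USSR Izv.* **37**: 397–419 (1991).

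[4] A. Marshakov, A. Mironov and A. Morozov, WDVV-like equations in $N=2$ SUSY Yang–Mills theory, *Phys. Lett. B* **389**: 43–52 (1996); A. Marshakov, On associativity equations, arXiv:hep-th/0201267.

[5] B. Konopelchenko and L. Martínez Alonso, Nonlinear dynamics on the plane and integrable hierarchies of infinitesimal deformations, arXiv:nlin/0201039.

[6] L. V. Bogdanov, B. G. Konopelchenko and L. Martínez Alonso, Quasi-classical $\bar\partial$-method: generating equations for dispersionless integrable hierarchies, arXiv:nlin/0111062.

[7] L. V. Bogdanov and B. G. Konopelchenko, Nonlinear Beltrami equation and $\tau$-function for dispersionless hierarchies, arXiv:nlin/0310038.

[8] K. Takasaki and T. Takebe, Universal Whitham hierarchy, dispersionless Hirota equations and multi-component KP hierarchy, arXiv:nlin/0608068.

[9] A. Kokotov and D. Korotkin, A new hierarchy of integrable systems associated to Hurwitz spaces, arXiv:math-ph/0112051.

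[10] C. Rejeb, New formula for the prepotentials associated with Hurwitz–Frobenius manifolds and generalized WDVV equations, arXiv:2312.00317; S. Ma, Generalized Frobenius structures on Hurwitz spaces, their open extensions and associated principal hierarchies, arXiv:2610.39411.

[11] A. Dzhamay, Real-normalized Whitham hierarchies and the WDVV equations, *Int. Math. Res. Notices* **2000**: 1103–1130.

[12] V. Shramchenko, "Real doubles" of Hurwitz Frobenius manifolds, arXiv:math-ph/0402015.

[13] K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[14] K. Astala, A. Clop, D. Faraco, J. Jääskeläinen and A. Koski, Nonlinear Beltrami operators, Schauder estimates and bounds for the Jacobian, arXiv:1511.08370.

[15] B. Bojarski and T. Iwaniec, $p$-harmonic equation and quasiregular mappings, *Banach Center Publ.* **19**: 25–38 (1987); J. J. Manfredi, $p$-harmonic functions in the plane, *Proc. Amer. Math. Soc.* **103**: 473–479 (1988).

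[16] L. Bers, *Mathematical Aspects of Subsonic and Transonic Gas Dynamics*, Wiley, New York, 1958.

[17] U. Janfalk, Representation of a $p$-harmonic function near an isolated singularity in the plane, *Ann. Acad. Sci. Fenn. Ser. A I Math.* **17**: 181–197 (1992).

[18] G. Darboux, *Leçons sur les systèmes orthogonaux et les coordonnées curvilignes*, Paris, 1910.

[19] H. Flaschka, M. G. Forest and D. W. McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg–de Vries equation, *Commun. Pure Appl. Math.* **33**: 739–784 (1980).

[20] K. Astala and L. Päivärinta, Calderón's inverse conductivity problem in the plane, *Ann. of Math.* **163**: 265–299 (2006).
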